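\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{dfn}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Haar}{Haar}

\title[Quantization commutes with singular reduction]{Quantization commutes with singular reduction: the Dolbeault--Dirac operator on K\"ahler quotients}
\author{Claude}
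\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Boeijink, Landsman and van Suijlekom quantized the singular quotient $T^*G\git\Ad G$ by the Dolbeault--Dirac operator of its principal stratum, and proved that quantization then commutes with reduction. We show that this operator is essentially self-adjoint for every quotient of a complete prequantized K\"ahler manifold by a compact group, whatever the singularities.

We then prove that quantization commutes with reduction in two settings. The first is that of all compact K\"ahler manifolds. The second is the action of an arbitrary closed subgroup of $G\times G$ on $T^*G$, which includes lattice gauge theory on any finite graph. In the second setting the restriction map is bounded and injective with dense range, and its polar decomposition gives a canonical unitary. An example shows that completeness alone does not make quantization commute with reduction.
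\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A constrained system may be quantized before or after its constraints are imposed, and one expects the order not to matter. Suppose the constraints are the components of the momentum map $\mu$ of a compact group $H$ acting on a phase space $M$. The reduced phase space is then $X=M\git H=\mu^{-1}(0)/H$, and the expectation reads
\begin{equation}\label{QR}
\cQ(M)^H\cong\cQ(X).
\end{equation}
Guillemin and Sternberg \cite{GS} proved this for compact K\"ahler $M$ and smooth $X$. In gauge theory, however, $X$ is neither smooth nor compact, and the right-hand side has first to be defined.

For compact $M$ there are two established definitions. One uses sheaf cohomology on $X$ \cite{Sj,Te}. The other uses an index on a desingularization \cite{MS,Zh}; see also \cite{DIR}. Neither involves an operator on the reduced space with its own metric. For non-compact $M$, index theorems such as \cite{MZ} assume that $\mu$ is proper.

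Boeijink, Landsman and van Suijlekom \cite{BLS} proposed to use the Dolbeault--Dirac operator of the principal stratum of $X$, although this stratum is incomplete. Their main theorem \cite[Theorem 4.20]{BLS} is \eqref{QR} for the conjugation action of a compact connected Lie group $G$ on $T^*G$. In that case $X$ is the flat orbifold $T^*T/W$, and both sides can be identified with $L^2(T)^W$. They ask whether the principal stratum suffices for more general quotients \cite[Remark 4.18]{BLS}, and they ask for a direct comparison map. For the same action, with $G$ simply connected and half-forms included, Hall and Lewis \cite{HL} found a natural map that is a multiple of a unitary. Both papers rest on the reduction to a maximal torus. This is unavailable already for $T^*G^2\git\Ad G$, and work on such lattice models \cite{FJRS} takes the left-hand side of \eqref{QR} as the definition.

In this paper we show that the definition of \cite{BLS} works:
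\begin{itemize}
\item for all K\"ahler quotients, in that no boundary conditions arise at the singular strata;
\item for all compact $M$, in that \eqref{QR} holds in every degree;
\item for all closed subgroups $H\subset G\times G$ acting on $T^*G$, in that \eqref{QR} holds through a unitary built from restriction to $\mu^{-1}(0)$.
\end{itemize}

\subsection{Conventions}
The compact Lie group $H$, possibly disconnected, acts holomorphically and isometrically on a K\"ahler manifold $M$ and on a prequantum line bundle $L$. Constant factors play no role, and we normalize as follows. If a local holomorphic frame $\sigma$ has $|\sigma|^2=e^{-\phi}$, then $\phi$ is a K\"ahler potential, and the potential $|z|^2$ gives the Euclidean metric. If $\sigma$ is $\fh$-invariant, the momentum map is
\[
\mu^\xi=\mu_\phi^\xi=\tfrac14 d\phi(J\xi_M),\qquad \operatorname{grad}\mu^\xi=J\xi_M\qquad(\xi\in\fh).
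\]
We write $e^{it\xi}$ for the flow of $J\xi_M$. Thus $\mu(x)=0$ means that $\phi$ is critical at $x$ along the complexified orbit, and $t\mapsto\phi(e^{it\xi}x)$ has second derivative $4|\xi_M|^2$.

We use the following facts from \cite{SL,Sj,HeL,HHL}. The quotient $X$ is a normal complex space, whose holomorphic functions are restrictions of invariant ones. Its orbit type strata are K\"ahler, and invariant potentials restrict to potentials on them. The union $X^\circ$ of the open strata, the \emph{principal stratum}, has locally finite volume and a nowhere dense analytic complement. If $H^\C$ acts on $M$ and $\phi$ is a global invariant exhaustion, then $X$ is the invariant theory quotient by $H^\C$, as a stratified complex space.

We assume that stabilizers over $X^\circ$ act trivially on $L$, so that $L$ descends to a line bundle $L_0$ on $X^\circ$. Let $\mathcal L_0$ be the sheaf on $X$ of invariant holomorphic sections of $L$.

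For $U\subset X$ put $U^\circ=U\cap X^\circ$. Derivatives of $L^2$ forms are distributional derivatives on $X^\circ$, but their supports are taken in $X$. Smooth invariant functions have locally bounded gradient on $X^\circ$, and they supply our cut-off functions. For the same reason the reduced metric locally dominates the metric induced by an embedding of $X$ in $\C^N$.

Finally, a nowhere dense analytic subset of a complex manifold is \emph{removable}: forms supported away from it are $H^1$-dense in $C_c^\infty$, so first-order equations between $L^2$ forms extend across it. The symbols $\lesssim$ and $\asymp$ denote inequalities up to constants.

\subsection{Technical outline}
Let $\vartheta$ be the formal adjoint of $\db$, and let $D=\sqrt2(\db+\vartheta)$ act on $C_c^\infty(X^\circ,\Lambda^{0,\bullet}\otimes L_0)$. Write $\ol D_\pm$ for the parts of its closure defined on even and on odd forms.

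\begin{dfn}[\cite{BLS}]
The Dolbeault--Dirac quantization of $X$ is $\cQ(X)=\ker\ol D_+$. The space $\cQ(M)$ is defined in the same way on $M$.
\end{dfn}

An invariant $L$-valued $(0,q)$-form $\alpha$ on $M$ restricts to a form $\cR\alpha$ on $X^\circ$, by evaluation on horizontal lifts of $(0,1)$-vectors. These lifts are closed under brackets, so $\db\cR=\cR\db$. Moreover $|\cR\alpha|\le|\alpha|$. On sections, $\cR$ is the Guillemin--Sternberg map.

\begin{main}\label{A}
If $M$ is complete, then $D$ is essentially self-adjoint.
\end{main}

\begin{main}\label{B}
The sheaves on $X$ of locally square-integrable $L_0$-valued $(0,q)$-forms with locally square-integrable $\db$ form a fine resolution of $\mathcal L_0$. If $M$ is compact, then $\cR$ induces an isomorphism from $H^q(M,L)^H$ onto the degree $q$ part of $\ker\ol D$, for every $q$.
\end{main}

Now let $G$ be a compact connected Lie group with any invariant inner product on $\fg$, and let $F$ be a finite-dimensional Hermitian vector space. Put
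\begin{equation}\label{M}
M=T^*G\times F\cong G^\C\times F,\qquad \phi(ge^{iY},v)=2\pi|Y|^2+|v|^2,
\end{equation}
with $L$ trivial and $|1|^2=e^{-\phi}$. For $F=0$ this is the standard K\"ahler structure used in \cite{BLS}. For a closed subgroup $H\subset G\times G\times U(F)$, let $\Pi:M\to X$ be the quotient by $H^\C$, and set
\[
w(y)=\Haar\{h\in H\mid d(hy,y)\le1\}\in(0,1].
\]

\begin{main}\label{C}
Let $M$ be as in \eqref{M}, and let $H\subset G\times G\times U(F)$ be any closed subgroup.
\begin{enumerate}
\item The $L^2$ Dolbeault cohomology of $(X^\circ,L_0)$ vanishes in positive degrees. Hence $\ker\ol D_-=0$, and $\cQ(X)$ is the space of square-integrable sections of $\mathcal L_0$.
\item For all sections $f$ of $\mathcal L_0$ one has $\|f\|^2\asymp\int_M|\Pi^*f|^2w$.
\item The map $\cR:\cQ(M)^H\to\cQ(X)$ is bounded and injective with dense range. Hence $\cR(\cR^*\cR)^{-1/2}$ extends to a canonical unitary $\cQ(M)^H\cong\cQ(X)$.
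\end{enumerate}
In particular, $\cQ(T^*G\git H)\cong L^2(G)^H$ for every closed $H\subset G\times G$.
\end{main}

For diagonal $H$ this gives $L^2(G)^{\Ad G}\cong L^2(T)^W$, which is the theorem of \cite{BLS}. A lattice gauge theory is obtained by letting $G$ be a product over the edges of a graph and $H$ the image of a product over its vertices; the factor $F$ allows bosonic matter.

We first compare the reduced metric with a flat quotient (\S\ref{s2}). Theorem~\ref{A} is then proved by induction over the strata (\S\ref{s3}), using the separation of variables on cones of \cite{Ch,BS}. Dolbeault--Dirac operators on K\"ahler cones and wedges are studied in \cite{Ja,JTY}, where one either imposes a spectral gap on the links or chooses ideal boundary conditions. Our point is that for quotients the gap is automatic, because the weights of the circle action on the cone are integers. The passage from the flat model to the true metric is a perturbation argument in the style of Meyers \cite{Me}.

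The duality argument for Theorem~\ref{B} follows Pardon--Stern \cite{PS} and Ruppenthal \cite{Ru}, who treat metrics induced by embeddings; the last step is Teleman's theorem \cite{Te}. In \S\ref{s4} we make the local theory uniform at infinity and prove Theorem~\ref{C}. The idea of taking the unitary part of a restriction map is due to \'Olafsson and \O rsted \cite{OO}.

\section{The K\"ahler structure on the reduced space}\label{s2}

\subsection{Slices}
A \emph{local model} $(V,K,\varphi)$ is a unitary representation $V$ of a compact group $K$, together with a smooth invariant function $\varphi=|z|^2+O(|z|^3)$ defined near $0$. Its reduced space is $X_\varphi=\mu_\varphi^{-1}(0)/K$.

For the \emph{flat model} $\varphi=|z|^2$ we write $\mu_0$ and $X_0$, and $p:V\to X_0$ is the quotient by $K^\C$. The splitting $V=V^K\oplus V'$ gives $X_0=V^K\times\cC$, where $\cC=V'\git K$ is a K\"ahler cone. We denote its radial function by $r$, and call $c=\dim_\C\cC$ the \emph{transversal dimension}.

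Let $x\in\mu^{-1}(0)$ have stabilizer $K$, and write $\fh=\fk\oplus\fm$ orthogonally. Put $V=(\fh^\C x)^\perp\subset T_xM$. A $K$-equivariant holomorphic chart identifies a ball in $V$ with a submanifold of $M$. Since the orbit of $x$ is isotropic,
\begin{equation}\label{chart}
(\xi,\zeta,z)\mapsto e^\xi e^{i\zeta}z\qquad(\xi,\zeta\in\fm,\ z\in V)
\end{equation}
is a chart at $x$.

On the ball choose a holomorphic frame $\sigma$ of $L$ that transforms by a character $\chi$ of $K$. As $\mu(x)=0$, this character is trivial on the identity component. So $\sigma$ extends to an $\fh$-invariant frame near $x$, with potential $\phi$. After multiplying $\sigma$ by the exponential of an invariant polynomial, we have $\phi|_V=|z|^2+O(|z|^3)$.

\begin{lem}\label{slice}
For small $z$, the function $\zeta\mapsto\phi(e^{i\zeta}z)$ has a unique critical point $\zeta(z)$ near $0$. Let $\tilde\phi(z)$ be the critical value. The point \eqref{chart} lies in $\mu^{-1}(0)$ if and only if $\zeta=\zeta(z)$ and $\mu_{\tilde\phi}(z)=0$. The same holds for invariant potentials close to $\phi$, and $\zeta(\cdot)$ and $\tilde\phi$ depend continuously on the potential in $C^\infty$.

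Moreover, $(V,K,\tilde\phi)$ is a local model, and near $[x]$ the stratified K\"ahler spaces $X$ and $X_{\tilde\phi}$ are isomorphic.
\end{lem}
\begin{proof}
At $(0,0)$ the $\zeta$-gradient vanishes and the $\zeta$-Hessian is $4|\zeta_M(x)|^2$. So the implicit function theorem applies.

Parametrize the complexified group near $1$ by $g=e^\xi e^{i\zeta}e^\eta$ with $\eta\in\fk^\C$. Then $\phi(gz)=\phi(e^{i\zeta}e^\eta z)$. This is critical at $\eta=0$ exactly when $\zeta=\zeta(z)$ and $\eta\mapsto\tilde\phi(e^\eta z)$ is critical, which is the stated criterion.

The mixed derivatives in $\zeta$ and $z$ vanish at $(0,0)$, because $V\perp\fh^\C x$. Hence $\zeta(z)=O(|z|^2)$ and $\tilde\phi=\phi|_V+O(|z|^4)$. The points $e^{i\zeta}z$ form a slice for $H$, so the two reduced spaces are identified. They have the same holomorphic functions and the same potential.
\end{proof}

The transversal dimension of this model is the complex codimension of the stratum of $[x]$.

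\subsection{Comparison with the flat model}
The zero level depends on the potential. The next lemma controls this dependence uniformly across the strata.

\begin{lem}\label{move}
Let $K$ act unitarily on $V$. Let $\varphi_j$ and $\psi_j$ be invariant functions converging in $C^\infty$, on an invariant open set, to the same strictly plurisubharmonic function $\varphi$. If $z_j\to z$ in this set and $\mu_{\varphi_j}(z_j)=0$, then there are $g_j\to1$ in $K^\C$ with $\mu_{\psi_j}(g_jz_j)=0$ for large $j$.
\end{lem}
\begin{proof}
We may assume $K$ connected and pass to subsequences. We use induction on $\dim K$, the case of dimension zero being trivial.

Suppose first that $z$ is not fixed. Take the slice for $\varphi$ at $z$, and write $z_j=e^{\xi_j}e^{i\zeta_j}s_j$. By Lemma~\ref{slice}, $\mu_{\tilde\varphi_j}(s_j)=0$, and $\tilde\varphi_j$ and $\tilde\psi_j$ have the same limit. The induction hypothesis for the stabilizer $K_z$ gives $k_j\to1$ with $\mu_{\tilde\psi_j}(k_js_j)=0$. By Lemma~\ref{slice} again, $\mu_{\psi_j}(e^{i\zeta_j'}k_js_j)=0$ for some $\zeta_j'\to0$. This provides $g_j$.

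Now suppose that $z$ is fixed, and write $z_j=y_j+z_j'\in V^K\oplus V'$. If $z_j'=0$, take $g_j=1$. Otherwise put $\delta_j=|z_j'|$ and replace $\varphi_j$ by
\[
v\mapsto\delta_j^{-2}\big(\varphi_j(y_j+\delta_jv)-\varphi_j(y_j)-\delta_j\,d\varphi_j(y_j)v\big),
\]
and likewise for $\psi_j$. The affine terms are invariant, so they do not contribute to the momentum maps. Both new sequences converge to the quadratic part of $\varphi$ at $z$. The points $z_j'/\delta_j$ subconverge to a unit vector of $V'$, which is not fixed. So the first case applies.
\end{proof}

\begin{prp}\label{compare}
Let $(V,K,\varphi)$ range over local models with fixed $V$ and $K$, and with $\varphi$ bounded in $C^\infty$ on a fixed ball. For every $\epsilon>0$ there is a neighbourhood $U$ of $0$ in $X_0$, independent of $\varphi$, with the following property. The map $p$ identifies a neighbourhood of $0$ in $X_\varphi$ with $U$, as stratified complex spaces, and on $U^\circ$ the reduced metrics satisfy $(1-\epsilon)g_0\le g_\varphi\le(1+\epsilon)g_0$.
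\end{prp}
\begin{proof}
Cutting off $\varphi-|z|^2$ outside a small fixed ball makes $\varphi$ a strictly plurisubharmonic exhaustion of $V$. So $p$ identifies $X_\varphi$ with $X_0$.

Suppose the inequalities fail for $\varphi_j$ at points $[z_j]$, with $0\ne z_j\to0$ in $\mu_0^{-1}(0)$. Apply Lemma~\ref{move} to $|z|^2$ and $|z_j|^{-2}\varphi_j(|z_j|z)$, at the points $z_j/|z_j|$. We obtain $g_j\to1$ with $\mu_{\varphi_j}(g_jz_j)=0$.

At a point $z$ of either zero level, the tangent space of the principal stratum is a subspace of $V/\fk^\C z$. The reduced norm is the quotient norm of the Levi form at $z$. The two tangent spaces correspond under $g_j$. Since $g_j\to1$ and the Levi forms tend to the Euclidean one, the ratio of the metrics tends to $1$. This is a contradiction.
\end{proof}

In codimension one we need more.

\begin{prp}\label{orb}
If $c=1$, then near $0$ the space $X_\varphi$ is a cyclic quotient of a smooth K\"ahler manifold with coordinates $(y,t)\in V^K\times\C$, and $X_\varphi^\circ$ corresponds to $t\ne0$.
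\end{prp}
\begin{proof}
The normal cone $\cC$ is isomorphic to $\C$. Fix a unit vector $v\in V'\cap\mu_0^{-1}(0)$. Then $t\mapsto p(tv)$ is a cyclic branched covering of $\cC$.

By invariance, $\mu^\xi_\varphi(y,z')$ is a constant times $\partial_{z'}\varphi(\xi z')$. So $\mu^\xi_\varphi(y,tv')$ is smoothly divisible by $t$. Being real, it is also divisible by $\bar t$. Its Taylor series in $(t,\bar t)$ thus has no pure terms, and $|t|^{-2}\mu_\varphi^\xi(y,tv')$ is smooth in $(y,t,v')$.

Consequently $|t|^{-2}\partial_\zeta\,\varphi(y,te^{i\zeta}v)$, with $\zeta\in\fk_v^\perp$, is smooth. At $(y,t)=0$ it equals $\partial_\zeta|e^{i\zeta}v|^2$, which has a non-degenerate zero at $\zeta=0$. Hence it has a smooth zero $\zeta(y,t)$. As in Lemma~\ref{slice}, the point $(y,te^{i\zeta(y,t)}v)$ lies in $\mu_\varphi^{-1}(0)$. The reduced potential is the value of $\varphi$ there. It is smooth in $(y,t)$, with quadratic part $|y|^2+|t|^2$.
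\end{proof}

\section{Quantization of the stratified quotient}\label{s3}

Until the proof of Theorem~\ref{A}, forms are scalar and $D$ is untwisted. Call a point of a reduced space \emph{good} if it has a neighbourhood $U$ such that, for each compact $A\subset U$:
\begin{enumerate}
\item[(i)] every $s\in L^2$ supported in $A$ with $Ds\in L^2$ is a limit of forms in $C_c^\infty(U^\circ)$ in the graph norm;
\item[(ii)] the space of these $s$, with the graph norm, embeds compactly in $L^2$.
\end{enumerate}
By a partition of unity, (i) and (ii) then hold for any compact set $A$ of good points.

\subsection{The operator on a cone}

\begin{prp}\label{cone}
Suppose that $c\ge2$ and that all points of $\cC\setminus\{0\}$ are good. Then $D$ is essentially self-adjoint on $\cC^\circ$, and $\|s/r\|\lesssim\|Ds\|$ on its domain.
\end{prp}
\begin{proof}
Write $\cC^\circ=(0,\infty)\times\Sigma$ and identify fibres by radial parallel transport. Put $\tau=\log r$ and $s=r^{1-c}v$. As for any Dirac operator on a cone \cite{Ch,BS},
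\[
Ds=r^{-c}\gamma(\partial_\tau+P)v,\qquad \gamma P=(1-P)\gamma.
\]
Here $\gamma$ is Clifford multiplication by $dr$, and $P-\frac12$ is a formally symmetric Dirac operator on $\Sigma$. Thus
\[
\|s/r\|^2=\int\|v\|_\Sigma^2\,d\tau,\qquad\|Ds\|^2=\int\|(\partial_\tau+P)v\|_\Sigma^2\,d\tau.
\]

\emph{Step 1: $P$ is essentially self-adjoint with discrete spectrum.} Suppose $v,Pv\in L^2(\Sigma)$, and fix a real $a\in C_c^\infty(\mathbb R)$ with $\int a^2=1$. By (i), the form $a(\tau)v$ is a graph limit of smooth compactly supported forms $v_j(\tau)$. Then $\int av_j\,d\tau\to v$, and
\[
P\!\int av_j\,d\tau=\int a(\partial_\tau+P)v_j\,d\tau+\int a'v_j\,d\tau\to Pv.
\]
So $v\in\dom\ol P$. Property (ii), applied to $a(\tau)v$, shows that $\dom\ol P$ embeds compactly in $L^2(\Sigma)$.

\emph{Step 2: a formula for $P^2$.} The Laplacians of $\partial$ and $\db$ agree on a K\"ahler manifold, and $\partial^*$ kills $(0,q)$-forms. So for $s\in C_c^\infty$,
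\[
\|Ds\|^2=2\|\partial s\|^2=2\|\nabla^{1,0}s\|^2.
\]
The field $\xi=J(r\partial_r)$ generates the $2\pi$-periodic action of the scalars $e^{i\theta}$, and $\nabla\xi=J$. Hence $-i\nabla_\xi=k+q$ on $(0,q)$-forms with Lie derivative $L_\xi=ik$, where $k\in\mathbb Z$. Let $N$ act on such forms as the integer $k+q+1-c$. Then
\[
r(\nabla_{\partial_r}-i\nabla_{J\partial_r})s=r^{1-c}(\partial_\tau+N)v.
\]
Let $\nabla'$ be the part of $\sqrt2\,\nabla^{1,0}$ in the directions orthogonal to $\partial_r$ and $\xi$. Taking $s=r^{1-c}a(\tau)v$, we find
\begin{equation}\label{PN}
\|Pv\|^2=\|Nv\|^2+\|\nabla'v\|^2
\end{equation}
on $C_c^\infty(\Sigma)$, and hence on $\dom\ol P$. Components with different $(k,q)$ are orthogonal for the right-hand side. So $\ol P^2$ commutes with the projections onto them. As $N$ is integer-valued, every eigenvector of $\ol P^2$ with eigenvalue less than $1$ lies in $\ker N$.

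\emph{Step 3: $\ol P$ has no eigenvalue in $[0,1]$.} If $Pv=\beta v$, then $P\gamma v=(1-\beta)\gamma v$. If $0<\beta<1$, both $v$ and $\gamma v$ lie in $\ker N$. But $\gamma$ preserves $k$ and changes $q$ by $\pm1$, so it changes the parity of $N$. Hence $v=0$.

By symmetry it remains to treat $\beta=0$. Then \eqref{PN} gives $Nv=0$ and $\nabla^{1,0}(r^{1-c}v)=0$. So the complex conjugate of the degree $q$ part of $r^{1-c}v$ is a holomorphic $q$-form $\alpha$ on $\cC^\circ$. Its weight under the circle is $q+1-c<q$.

The form $\alpha$ is locally $L^2$ on $\cC\setminus\{0\}$. Its $L^2$ density is a multiple of $\alpha\wedge\bar\alpha\wedge\omega^{c-q}$, which is monotone in the K\"ahler form $\omega$. So $\alpha$ is also locally $L^2$ for an embedded metric. Since $c\ge2$, it extends holomorphically to the whole regular locus of $\cC$.

The variety $\cC$ has rational singularities \cite{Bo}. On such a variety, every holomorphic form on the regular locus extends to a resolution \cite[Corollary 1.8]{KS}. The rational map from $V'$ to the resolution is regular outside codimension two. Hence $p^*\alpha$ is holomorphic on $V'$. A non-zero holomorphic $q$-form on a vector space has weight at least $q$. So $\alpha=0$, and $v=0$.

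\emph{Step 4.} Let $s,Ds\in L^2$, so that $e^\tau v$ and $f=(\partial_\tau+P)v$ are in $L^2$. Expanding in eigenvectors gives $v_\beta'+\beta v_\beta=f_\beta$. This equation has a solution in $L^2(\mathbb R)$ of norm at most $\|f_\beta\|/|\beta|$, which differs from $v_\beta$ by a multiple of $e^{-\beta\tau}$. The multiple is zero: look at $\tau\to+\infty$ if $\beta<0$, and at $\tau\to-\infty$ if $\beta>1$.

Thus $\|s/r\|\lesssim\|Ds\|$. It follows that $s$ is a graph limit of its cut-offs to compact subsets of $\cC\setminus\{0\}$, and (i) applies to these.
\end{proof}

\subsection{Essential self-adjointness}

\begin{prp}\label{good}
Every point of a reduced space is good.
\end{prp}
\begin{proof}
By Lemma~\ref{slice} it suffices to treat the origin of a local model. We use induction on $c$. For $c=0$ the space is smooth. For $c=1$ use Proposition~\ref{orb}, the removability of $\{t=0\}$, and elliptic regularity.

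Let $c\ge2$. By induction Proposition~\ref{cone} applies. The operator $D_0$ of the flat model $X_0=V^K\times\cC$ is the graded sum of the operators of the two factors. So it is essentially self-adjoint, and $\|u/r\|\lesssim\|D_0u\|$. Put $r_\delta=\min(r+\delta,1)$. Then $r_\delta^{-1}(\ol D_0-i)^{-1}$ and its adjoint $(\ol D_0+i)^{-1}r_\delta^{-1}$ are bounded, uniformly in $\delta>0$.

Choose $U$ as in Proposition~\ref{compare}. The two $L^2$ products on $U^\circ$ are related by $\langle a,b\rangle_\varphi=\langle Sa,b\rangle_0$, where $\|S-1\|_\infty\le\epsilon$ is as small as we wish. We claim that
\begin{equation}\label{hardy}
\|t/r\|\lesssim\|t\|+\|\db t\|+\|\vartheta_\varphi t\|
\end{equation}
whenever $t$ has compact support in $U$ and the right-hand side is finite.

Put $u=(\ol D_0+i)^{-1}(r_\delta^{-2}t)$, so that $\|u\|\lesssim\|t/r_\delta\|$. Since $r_\delta\le1$ and $|dr_\delta|\le1$,
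\[
\|r_\delta\db u\|\le\|D_0(r_\delta u)\|+\|u\|\le\|t/r_\delta\|+3\|u\|\lesssim\|t/r_\delta\|.
\]
The constants depend only on the flat model. We can approximate $u$ by forms in $C_c^\infty(X_0^\circ)$, together with $\db u$ and $\vartheta_0u$, so we may integrate by parts:
\begin{align*}
\|t/r_\delta\|_0^2&=\langle t,(D_0+i)u\rangle_0\\
&=\sqrt2\big(\langle(1-S)t,\db u\rangle_0+\langle\vartheta_\varphi t,u\rangle_\varphi+\langle\db t,u\rangle_0\big)+\langle t,iu\rangle_0.
\end{align*}
The first term is $\lesssim\epsilon\|t/r_\delta\|^2$, and it can be absorbed on the left. Letting $\delta\to0$ proves \eqref{hardy}.

By \eqref{hardy}, such a $t$ is a graph limit of its cut-offs away from $\{r=0\}$. These are supported at good points, by induction. So $t$ is a graph limit of forms in $C_c^\infty(U^\circ)$.

Now let $s$ be as in (i). Let $\mathcal D=\sqrt2(\db_{\max}+\db_{\max}^*)$ be the self-adjoint operator of the maximal Dolbeault complex on $(U^\circ,g_\varphi)$. Let $\eta$ be a cut-off in $U$ equal to $1$ near the support of $s$. For $t\in\dom\mathcal D$ the previous paragraph applies to $\eta t$, so
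\[
\langle s,\mathcal Dt\rangle=\langle s,D(\eta t)\rangle=\langle Ds,t\rangle.
\]
Hence $s\in\dom\mathcal D$. So the previous paragraph applies to $s$ as well, which proves (i).

Finally, \eqref{hardy} shows that a graph-bounded set has uniformly small $L^2$ mass near $\{r=0\}$. Together with the induction hypothesis this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
In a slice put $K'=\ker\chi$ and $Y=\mu_\varphi^{-1}(0)/K'$. Through the frame $\sigma$, the $L_0$-valued forms on $X_\varphi^\circ$ are an isotypic part, for $K/K'$, of the scalar forms on a finite covering. This covering is the complement of a removable set in $Y^\circ$. In the unitary frame $e^{\varphi/2}\sigma$, the twisted operator differs from the untwisted one by a bounded term. So Proposition~\ref{good}, applied to $Y$, gives (i) for the twisted operator.

As $M$ is complete, it has compactly supported invariant cut-offs $\eta_k\to1$ with $|d\eta_k|\le1/k$. If $s,Ds\in L^2$, then $\eta_ks\to s$ in the graph norm, and $\eta_ks\in\dom\ol D$ by (i).
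\end{proof}

Essential self-adjointness gives $\ol D=\sqrt2(\db_{\max}+\db_{\max}^*)$, and it implies
\begin{equation}\label{stokes}
\db_{\min}=\db_{\max}.
\end{equation}
Indeed, an element of $\dom\db_{\max}$ orthogonal to the kernel lies in $\dom\ol D\subset\dom\db_{\min}$. So the two operators have the same range. The kernel of $\db_{\max}$ is the sum of $\ker\ol D$ and the closure of that range, and so it lies in $\ker\db_{\min}$. The same applies to the untwisted operator on a flat model.

\subsection{The Dolbeault lemma}

\begin{prp}\label{dolb}
Let $U'\Subset U$ be balls about $0$ in a flat model $X_0$.
\begin{enumerate}
\item Every $\db$-closed $L^2$ form $f$ of type $(0,q)$, $q\ge1$, on $U^\circ$ equals $\db u$ on $U'^\circ$, with $\|u\|\lesssim\|f\|$.
\item Every $L^2$ holomorphic function $f$ on $U^\circ$ extends holomorphically to $U$, and $\sup_{U'}|f|\lesssim\|f\|$.
\end{enumerate}
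\end{prp}
\begin{proof}
(2) The function is $L^2$ for an embedded metric, so it extends to the regular locus. It extends to $U$ by normality. The bound follows from the closed graph theorem.

(1) Let $n=\dim X_0$, and let $\nu:\tilde U\to U$ be the restriction of an algebraic resolution. Let $\mathcal K^l$ be the fine sheaf on $U$ of locally $L^2$ forms of type $(n,l)$ with locally $L^2$ $\db$.

We use Demailly's theorem \cite[Th\'eor\`eme 4.1]{De}. Suppose a K\"ahler manifold also admits some complete K\"ahler metric, and that its given metric has a bounded potential. Then closed $L^2$ forms of type $(n,l)$, $l\ge1$, have $L^2$ primitives. This applies to the principal stratum of any small Stein open subset of $U$, since the complement of an analytic set in a Stein space containing its singular locus admits a complete K\"ahler metric. Hence $\mathcal K^\bullet$ resolves the sheaf of $L^2$ holomorphic $n$-forms, which is $\nu_*\Omega^n_{\tilde U}$.

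The higher direct images of $\Omega^n_{\tilde U}$ vanish \cite{GR}. So the complex $\mathcal K_c^\bullet(U)$ of compactly supported sections computes $H_c^\bullet(\tilde U,\Omega^n)$. Since $U$ is Stein with rational singularities, $H^l(\tilde U,\mathcal O)=0$ for $l\ge1$. Serre duality on $\tilde U$ \cite{Se} now shows two things:
\begin{itemize}
\item $\mathcal K_c^\bullet(U)$ is exact in degrees less than $n$;
\item a form of degree $n$ is exact if and only if it integrates to zero against $\mathcal O(U)$.
\end{itemize}
For the second point, Stokes' formula holds by \eqref{stokes}. Also, a \v Cech cocycle and a smooth partition of unity represent each class by a form that lies in $\mathcal K_c^n(U)$ and is smooth on $\tilde U$. So the two integration pairings agree.

It follows that the space $\mathcal E$ of forms in $\db\mathcal K_c^{n-q}(U)$ supported in $\ol{U'}$ is closed in $L^2$. Exhaust $U$ by compact sets $A_k$. The elements of $\mathcal E$ having a primitive supported in $A_k$ of norm at most $k$ form closed, convex, symmetric sets that cover $\mathcal E$. By Baire's theorem, one of them is a neighbourhood of $0$.

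So for $\beta\in C_c^\infty(U'^\circ,\Lambda^{n,n-q})$ there is $\beta'\in\mathcal K_c^{n-q}(U)$ with $\db\beta'=\db\beta$ and $\|\beta'\|\lesssim\|\db\beta\|$. The difference $\beta-\beta'$ is closed of degree less than $n$, hence exact. By \eqref{stokes},
\[
\Big|\int f\wedge\beta\Big|=\Big|\int f\wedge\beta'\Big|\lesssim\|f\|\,\|\db\beta\|.
\]
The Riesz representation theorem gives $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The maximal $L^2$ complex is unchanged when the metrics are replaced by equivalent ones. So the first statement follows from Propositions~\ref{compare} and~\ref{dolb}, applied to the space $Y$ in the proof of Theorem~\ref{A}.

Let $M$ be compact. Then the $L^2$ cohomology is $H^q(X,\mathcal L_0)$. It is finite-dimensional, so it is represented by $\ker\ol D$.

The space $X$ is the invariant theory quotient of the semistable set $M^{ss}$ \cite{Sj}, and the quotient map is affine. So the direct image of the invariant Dolbeault complex of $M^{ss}$ is another fine resolution of $\mathcal L_0$. The map $\cR$ is a morphism between the two resolutions, and hence an isomorphism in cohomology. Finally, restriction to $M^{ss}$ identifies $H^q(M,L)^H$ with $H^q(X,\mathcal L_0)$, by \cite[(2.11), (3.2.a), (3.3)]{Te}. For disconnected $H$, apply this to the identity component and take invariants.
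\end{proof}

\section{Quantization commutes with reduction for cotangent bundles}\label{s4}

In this section $M$ and $H$ are as in Theorem~\ref{C}. We write $B(x,\rho)$ for balls in $M$. We write $X(x,\rho)$ for balls in $X\subset M/H$, with respect to the quotient distance.

\subsection{Geometry at infinity}

\begin{prp}\label{tame}
\begin{enumerate}
\item[(a)] Every point of $M$ is the centre of a holomorphic chart of fixed radius, in which the metric is uniformly equivalent to the Euclidean one and has uniformly bounded derivatives.
\item[(b)] The map $e^{i\xi}$ is $e^{C|\xi|}$-bi-Lipschitz, and $|\nabla\xi_M|\lesssim|\xi|$.
\item[(c)] There is an equivariant Lipschitz map $\Phi$ from $M$ to a finite-dimensional orthogonal representation $E$ of $H$, such that $d(hy,y)\lesssim|h\Phi(y)-\Phi(y)|$ whenever the right-hand side is below a fixed positive constant.
\item[(d)] For compactly supported $L$-valued forms of positive degree, $\|u\|\lesssim\|\db u\|+\|\vartheta u\|$.
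\end{enumerate}
\end{prp}
\begin{proof}
Part (d) follows from the Bochner--Kodaira formula, since the canonical bundle is semi-negative \cite[Theorem 3.11]{BLS}. For the other parts the factor $F$ is trivial to handle, so let $F=0$ and $H=G\times G$.

For $x=ge^{iY}$ put $x^*=e^{iY}g^{-1}$. Differentiating the potential gives, up to a constant,
\begin{equation}\label{metric}
|xv|^2=\int_0^1\big\langle(1-s+s\Ad(x^*x)^{-1})^{-1}v,v\big\rangle\,ds\qquad(v\in\fg^\C).
\end{equation}
In particular, let $a=e^{iY}$ with $Y$ in the closed positive chamber, and let $v$ be a root vector with $\Ad(a)v=e^tv$. Then $|av|^2=\frac{2t}{1-e^{-2t}}|v|^2$. Every $H$-orbit contains such a point $a$.

(b) Replacing $x$ by $e^{i\xi}x$ changes the positive operator $\Ad(x^*x)$ by at most a factor $e^{C|\xi|}$, in the order of Hermitian operators. So \eqref{metric} changes by at most the same factor. Right multiplication is reduced to this by the isometry $x\mapsto x^{-1}$. The Lie derivative of the metric along the gradient field $J\xi_M$ is $2J\nabla\xi_M$, which gives the second claim.

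(a) Take a triangular decomposition $\fg^\C=\mathfrak n_-\oplus\mathfrak b_+$, with $\Ad(a)\le1$ on $\mathfrak n_-$ and $\Ad(a)\ge1$ on $\mathfrak b_+$. Define $\|\zeta\|_a$ by multiplying the length of each root component by $(1+|t|)^{1/2}$. Then, uniformly in $a$,
\[
|\zeta_-a+a\zeta_+|\asymp\|\zeta\|_a,\qquad\|[\zeta,\zeta']\|_a\lesssim\|\zeta\|_a\|\zeta'\|_a.
\]
Together with (b), this shows that in the chart $\zeta\mapsto e^{\zeta_-}ae^{\zeta_+}$ the metric is uniformly equivalent to $\|\cdot\|_a$ on a small ball of fixed radius.

In \eqref{metric}, replace $x^*x$ by $x'^*x$ and the second $v$ by $v'$. This extends the metric coefficients to functions holomorphic in $x$ and antiholomorphic in $x'$. Let $x=b_1ab_2$ and $x'=b_1'ab_2'$, with all $b_l,b_l'$ near $1$. Then the operator to be inverted equals
\[
\Ad(b_2)^{-1}T^{1/2}(1+S)T^{1/2}\Ad(b_2'^*)^{-1},\qquad T=1-s+s\Ad(a)^{-2},\quad\|S\|\le\tfrac12.
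\]
So the extension is bounded by $2|a\Ad(b_2)v|\,|a\Ad(b_2')v'|\lesssim|xv|\,|x'v'|$. Cauchy's estimates now bound all derivatives.

(c) Let $\alpha_j$ be the simple roots and $\varpi_j$ the fundamental coweights. Put $f(t)=t/\sqrt{1+t}$, and regard $G$ as a group of unitary matrices. For dominant $Y$ define
\[
\Phi(k_1e^{iY}k_2^{-1})=\Big(k_1k_2^{-1},\ \big(f(\alpha_j(Y))\Ad_{k_l}\varpi_j\big)_{j;\ l=1,2}\Big).
\]
This is well defined and continuous, because the centralizer of $Y$ fixes $\varpi_j$ when $\alpha_j(Y)\ne0$. For $\xi_1,\xi_2\in\fg$ and $Z\in\mathfrak t$, formula \eqref{metric} gives
\begin{equation}\label{killing}
|\xi_1a-a\xi_2+iaZ|^2\asymp|Z|^2+|\xi_1-\xi_2|^2+\sum_{\alpha>0}f(\alpha(Y))^2\big(|\xi_{1,\alpha}|^2+|\xi_{2,\alpha}|^2\big),
\end{equation}
where $\xi_{l,\alpha}$ denotes a root component. So $d\Phi$ is bounded where $Y$ is regular, and $\Phi$ is Lipschitz.

Suppose that $h=(k_1,k_2)$ moves $\Phi(a)$ by a small distance $\delta$. Let $I=\{j\mid\alpha_j(Y)\le1\}$, and let $G_I$ be the common stabilizer of the $\varpi_j$ with $j\notin I$. Then $k_l=e^{\xi_l}m_l$, with $m_l\in G_I$, $\xi_l\perp\fg_I$ and $|\xi_l|\lesssim\delta$. Moreover $f(\alpha_j(Y))\,|[\xi_l,\varpi_j]|\lesssim\delta$ for $j\notin I$. By \eqref{killing}, the Killing field of $(\xi_1,\xi_2)$ has length $\lesssim\delta$ at $a$. So its time-one flow moves $a$ by $\lesssim\delta$.

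It remains to bound the distance from $a$ to $m_1am_2^{-1}=m_1m_2^{-1}e^{i\Ad_{m_2}Y}$. We have $|m_1m_2^{-1}-1|\lesssim\delta$ and
\[
|\Ad_{m_2}Y-Y|\le\sum_{j\in I}\alpha_j(Y)\,|\Ad_{m_2}\varpi_j-\varpi_j|\lesssim\delta.
\]
The roots of $G_I$ are bounded on $Y$. So near $a$ the metric on $G_I\times\fg_I$ is uniformly equivalent to the product metric, and this distance is $\lesssim\delta$.
\end{proof}

By (a), balls in $M$ grow at most exponentially. Also, balls of fixed radius around a separated subset of $M/H$ have bounded overlap.

\subsection{Uniform slices}
For $R\ge1$ put $\|\xi\|_y^2=R^2|\xi|^2+|\xi_M(y)|^2$, and let $m(y)$ be the dual norm of $\mu(y)$. Different values of $R$ give equivalent functions $m$.

\begin{lem}\label{tube}
Let $y_j\in M$. After passing to a subsequence and replacing the $y_j$ by $H$-translates, there are a closed subgroup $K$ and $K$-fixed points $x_j$ such that $d(x_j,y_j)\to0$ and, uniformly in $j$,
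\begin{equation}\label{sep}
\dist(h,K)\lesssim|h\Phi(x_j)-\Phi(x_j)|\qquad(h\in H).
\end{equation}
In particular $|\xi|\lesssim|\xi_M(x_j)|$ for $\xi\in\fm=\fk^\perp$. If $m(y_j)\to0$, one can take $x_j\in\mu^{-1}(0)$.
\end{lem}
\begin{proof}
We first prove the analogue for a sequence $e_j$ in an orthogonal representation $E$. That is, we find $e_j'\in E^K$ with $e_j'-e_j\to0$ and $\dist(h,K)\lesssim|he_j'-e_j'|$. We use induction on the dimension and the number of components of $H$, and we may assume $E^H=0$.

If $e_j\to0$, take $K=H$ and $e'_j=0$. Otherwise we may assume that $|e_j|$ is bounded below and that $e_j/|e_j|\to e$. The stabilizer $H_1$ of $e$ is a proper subgroup. After translation, $e_j$ lies in the slice $E_1=(\fh e)^\perp$. The induction hypothesis for $H_1$ acting on $E_1$ gives $K$ and $e_j'$, and $e_j'/|e_j'|\to e$. For small $\xi\perp\fh_1$ and $h_1\in H_1$, the tubular neighbourhood theorem at $e$ gives
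\[
|e^\xi h_1e_j'-e_j'|\gtrsim|e_j'|\,|\xi|+|h_1e_j'-e_j'|.
\]
Elements outside a neighbourhood of $H_1$ move $e_j'$ by $\gtrsim|e_j'|$. This proves the linear statement.

Apply it to $e_j=\Phi(y_j)$. By (c), the diameter of $Ky_j$ tends to $0$; let $x_j$ be its centre of mass. The vector $\Phi(x_j)-e_j'$ is $K$-fixed and tends to $0$. So $h$ moves it by $o(1)\dist(h,K)$, and \eqref{sep} follows. This argument applies to any $K$-fixed $x_j$ with $d(x_j,y_j)\to0$.

Norm $\fm$ by $|\xi_M(x_j)|$. By (b) and Cauchy's estimates, the fields $\xi_M$ from the unit ball are bounded in $C^\infty$ in the charts of (a). So are the functions $\mu^\xi-\mu^\xi(x_j)$.

If $m(y_j)\to0$, the gradient of $\zeta\mapsto\phi(e^{i\zeta}x_j)$ at $0$ tends to zero. Its Hessian there is four times the square of the norm, and its higher derivatives are bounded. So it has a unique small critical point $\zeta_j$, which is $K$-fixed and tends to $0$. As in Lemma~\ref{slice}, $\mu(e^{i\zeta_j}x_j)=0$. Replace $x_j$ by this point.
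\end{proof}

Let $\mathcal N_\rho$ be the $\rho$-neighbourhood of $\mu^{-1}(0)$ in $M$.

\begin{prp}\label{unif}
For every $\rho>0$ there are $\rho'\in(0,\rho)$ and $C$ such that the following hold for all $x\in\mu^{-1}(0)$.
\begin{enumerate}
\item A closed $L^2$ form $f$ of positive degree on $X(x,\rho)^\circ$ equals $\db u$ on $X(x,\rho')^\circ$, with $\|u\|\le C\|f\|$.
\item One has $\Pi(B(x,\rho'))\subset X(x,\rho)$. A holomorphic section $f$ on $X(x,\rho)$ satisfies $|\Pi^*f|\le C\|f\|$ on $B(x,\rho')$.
\item The volume of $X(x,\rho')^\circ$ is at most $C$.
\item There is $\theta:X\to[0,1]$, supported in $X(x,\rho)$ and equal to $1$ on $X(x,\rho')$, such that $\theta\circ\Pi$ is smooth and $|d(\theta\circ\Pi)|\le C$ on $\mathcal N_{\rho'}$.
\end{enumerate}
\end{prp}
\begin{proof}
If a statement fails, it fails along a sequence $y_j$. By Lemma~\ref{tube}, it suffices to prove it uniformly for the resulting points $x_j\in\mu^{-1}(0)$, whose stabilizer is $K$. Since $M^K$ has finitely many components, we may identify all their slice representations with one space $V$.

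Averaging the charts of (a) over $K$ gives equivariant charts of uniform size. Norm $\fm$ as in the last proof. Then the maps \eqref{chart} are bounded in $C^\infty$ and have isometric differential at $0$. So they too are charts of uniform size.

Suppose $h$ moves $x_j$ by a small distance $\delta$. By \eqref{sep}, $h=e^\xi k$ with $k\in K$ and $\xi\in\fm$ small. By (c),
\[
|\xi_M(x_j)|\lesssim|\xi\Phi(x_j)|\lesssim|e^\xi\Phi(x_j)-\Phi(x_j)|\lesssim\delta.
\]
So $\xi$ lies in the domain of the chart. Hence the identification in Lemma~\ref{slice} is injective on a neighbourhood of uniform size.

On the slice, the Levi form of $\phi$ is bounded in $C^\infty$. So $\phi$ is bounded in $C^\infty$ modulo the real part of an invariant holomorphic function, which we absorb into the frame. Also
\[
\phi(e^{i\zeta}z)-\phi(z)=4\int_0^1\mu^\zeta(e^{it\zeta}z)\,dt
\]
is bounded in $C^\infty$. Hence the potentials of the local models form a bounded family. By Proposition~\ref{compare}, neighbourhoods of uniform size of the points $[x_j]$ are uniformly quasi-isometric to a fixed ball in $X_0$. In the chart \eqref{chart}, the map $\Pi$ is $(\xi,\zeta,z)\mapsto p(z)$.

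Now (1)--(3) follow from Proposition~\ref{dolb}. For (4), take a fixed smooth cut-off function of the generating invariants on $V$, with small support. By the first part of (2), if $\rho'$ is small, every point of $\mathcal N_{\rho'}$ mapping into this support has an $H$-translate in the chart. There the gradient bound is clear.
\end{proof}

\subsection{The weight}

\begin{lem}\label{weight}
For each $\epsilon>0$ there is a smooth invariant function $\tilde w\asymp w$ with $|d\log\tilde w|\le\epsilon$. For each $\rho>0$ and all invariant $\Psi\ge0$, uniformly in $x$,
\begin{equation}\label{star}
\int_{HB(x,\rho/2)}\Psi w\ \lesssim\ \int_{B(x,\rho)}\Psi\ \lesssim\ \int_{HB(x,\rho)}\Psi w.
\end{equation}
\end{lem}
\begin{proof}
Put $v(y,t)=\Haar\{h\mid|h\Phi(y)-\Phi(y)|\le t\}$. Covering the orbit of $\Phi(y)$ by Euclidean balls shows that $v(y,t')\le(3t'/t)^{\dim E}v(y,t)$ for $t'\ge t$. By (c), therefore,
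\[
\Haar\{h\mid d(hy,y)\le\rho\}\asymp v(y,1)\asymp w(y)
\]
for each fixed $\rho$. This gives \eqref{star}, because
\[
\int_{B(x,\rho)}\Psi=\int_M\Psi(y)\Haar\{h\mid hy\in B(x,\rho)\}\,dy.
\]
It also shows that $\int_H(R+|h\Phi(y)-\Phi(y)|)^{-1-\dim E}\,dh\asymp w(y)$. The logarithm of this function is $O(1/R)$-Lipschitz. Take $R$ large, smooth the logarithm \cite{GW}, and average it over $H$.
\end{proof}

The next lemma says that $H^\C$-invariant forms concentrate near the zero level. Its proof uses a rescaled version of the Kirwan--Ness gradient flow.

\begin{lem}\label{descent}
Let $x_i\in\mu^{-1}(0)$ represent a maximal $\epsilon$-separated subset of $X$. Every $H^\C$-invariant $L$-valued form $\beta$ on $M$ satisfies
\[
\int_M|\beta|^2w\lesssim\sum_i\sup_{B(x_i,2\epsilon)}|\beta|^2.
\]
\end{lem}
\begin{proof}
Fix $\Lambda>0$. We claim that for each $y$ there is $y'\in\mathcal N_\epsilon$ with
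\begin{equation}\label{decay}
|\beta(y)|^2\lesssim e^{-\Lambda d(y,y')}|\beta(y')|^2.
\end{equation}
Let $\xi=\xi(y)$ be dual to $\mu(y)$ for $\|\cdot\|_y$, so that $\mu^\xi=\|\xi\|_y^2=m^2$. Follow the flow $\dot y=-J\xi_M$, and put $\ell=\int m\,dt$. Then $\dot\phi=-4m^2$, so the flow exists for all time, and $d(y,y(t))\le\ell$.

Moreover $y(t)=g(t)y$, where $g(t)\in H^\C$ is $e^{C\ell}$-bi-Lipschitz by (b). Invariance of $\beta$ gives
\[
|\beta(y)|^2\le e^{C_1\ell-\phi(y)+\phi(y(t))}|\beta(y(t))|^2,
\]
with $C_1$ independent of $R$. Put $\Lambda'=(C_1+\Lambda)/4$. As long as $m\ge\Lambda'$, the exponent is at most $-\Lambda\ell$. Since $\phi\ge0$, the flow reaches $\{m\le\Lambda'\}$. It remains to show that it then reaches $\mathcal N_\epsilon$ with a bounded further increase of $\ell$.

We have $m^2=\max_\eta(2\mu^\eta-\|\eta\|_y^2)$, with the maximum at $\eta=\xi$. So by (b),
\[
\tfrac d{dt}m^2\le-(2-C|\xi|)\,|\xi_M|^2.
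\]
As $|\xi|\le m/R$, we can choose $R$ so that this is at most $-|\xi_M|^2$ on $\{m\le\Lambda'\}$. By Lemma~\ref{tube}, there is $\kappa>0$ with $\{m\le\kappa\}\subset\mathcal N_\epsilon$. So it suffices to bound $|\xi_M|$ from below on $\{\kappa\le m\le\Lambda'\}$.

Suppose that $|\xi_M|\to0$ along a sequence $y_j$ in this set. Apply Lemma~\ref{tube}, and split $\xi(y_j)=\xi_j'+\xi_j''\in\fk\oplus\fm$. Then $\|\xi_j''\|_{y_j}\to0$, so $\mu^{\xi_j''}(y_j)\to0$. The bounded elements $\xi_j'$ fix the points given by the lemma, so $\mu^{\xi_j'}$ vanishes at these points. Hence $\mu^{\xi_j'}(y_j)\to0$ too. Thus $m(y_j)^2\to0$, a contradiction. This proves \eqref{decay}.

It follows that
\[
|\beta(y)|^2\lesssim\sum_ie^{-\Lambda d(y,Hx_i)}\sup_{B(x_i,2\epsilon)}|\beta|^2.
\]
Covering $B(x,t)$ by unit balls and using \eqref{star} gives $\int_{HB(x,t)}w\lesssim e^{Ct}$. Take $\Lambda>C$ and integrate.
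\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{C}]
Write $\|\cdot\|_w$ for the norm on $M$ with weight $w$. Conjugation by $\tilde w^{1/2}$ changes $\db$ by an operator of norm at most $\sup|d\log\tilde w|$. So we can fix $\tilde w$ such that (d) holds for all the weights $\tilde w+t$, $t\ge0$, with a constant independent of $t$. Since $M$ is complete, closed forms of positive degree then have primitives with a uniform bound in each of these weighted spaces. The minimal primitive of an invariant form is invariant.

Let $n=\dim X$. In the notation of Proposition~\ref{unif}, set $\rho_0=1$ and $\rho_{k+1}=\rho_k'/2$. Put $\delta=\rho_{n+1}/2$ and $\epsilon=\delta'/4$. Take points $x_i$ as in Lemma~\ref{descent}.

\emph{Part (2).} Let $b_i=\sup_{B(x_i,2\epsilon)}|\Pi^*f|$. Proposition~\ref{unif}(2) and (3) give $\|f\|^2\asymp\sum b_i^2$. Lemma~\ref{descent} gives $\|\Pi^*f\|_w^2\lesssim\sum b_i^2$. The mean value inequality and \eqref{star} give the reverse inequality.

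\emph{Part (1).} Let $f$ be a closed $L^2$ form of degree $q\ge1$ on $X^\circ$. We first replace it by a form that pulls back to a smooth form on $M$.

Take $\theta_i$ from Proposition~\ref{unif}(4), with centre $x_i$ and radius $\delta$, and put $\chi_i=\theta_i/\sum_j\theta_j$. Consider \v Cech cochains indexed by the tuples $I=(i_0,\dots,i_k)$ whose points have mutual distances at most $2\delta$ in $X$. Let $\check\delta$ be the \v Cech differential.

By Proposition~\ref{unif}(1) we can successively solve
\[
\db u^0_i=f,\qquad\db u^k_I=(\check\delta u^{k-1})_I\quad(1\le k<q)
\]
on $X(x_{i_0},2\rho_{k+1})^\circ$. Then $a=\check\delta u^{q-1}$ is a cocycle of holomorphic sections on the balls $X(x_{i_0},\rho_q)$. By bounded overlap,
\[
\sum_{k,I}\|u_I^k\|^2+\sum_I\|a_I\|^2\lesssim\|f\|^2.
\]
For a $k$-cochain $u$ put
\[
Tu=\sum_I\chi_{i_0}\,\db\chi_{i_1}\wedge\dots\wedge\db\chi_{i_k}\wedge u_I.
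\]
Then $\db Tu=T\check\delta u+(-1)^kT\db u$, and $f=T\db u^0$. Hence $f$ differs from $\pm Ta$ by $\db$ of an $L^2$ form.

The pull-back $\beta=\Pi^*Ta$ is smooth, closed and $H^\C$-invariant, and $\cR\beta=Ta$. By Proposition~\ref{unif}(2) and (4),
\[
\sum_i\sup_{B(x_i,4\epsilon)}|\beta|^2\lesssim\|f\|^2.
\]
So $\|\beta\|_w\lesssim\|f\|$, by Lemma~\ref{descent}.

Let $\alpha$ be the minimal solution of $\db\alpha=\beta$ for the weight $\tilde w$. It is smooth and invariant, and $\|\alpha\|_w\lesssim\|f\|$. Minimality gives $\vartheta(\tilde w\alpha)=0$, so $|\vartheta\alpha|\lesssim|\alpha|$. Interior $L^p$ estimates for the Dolbeault--Dirac operator of $M$, in the charts of (a), now give
\[
\sup_{B(x_i,2\epsilon)}|\alpha|^2\lesssim\int_{B(x_i,4\epsilon)}|\alpha|^2+\sup_{B(x_i,4\epsilon)}|\beta|^2.
\]
Sum over $i$, using \eqref{star} and Proposition~\ref{unif}(3). We obtain $\|\cR\alpha\|\lesssim\|f\|$, while $\db\cR\alpha=Ta$.

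So $f$ is exact in the maximal $L^2$ complex. By Theorem~\ref{A}, $\ol D$ is the operator of this complex, so its kernel lies in degree zero. By Theorem~\ref{B}, the kernel consists of the square-integrable sections of $\mathcal L_0$.

\emph{Part (3).} By (d), $\cQ(M)$ consists of the $L^2$ holomorphic sections of $L$. By (2), $\cR$ is equivalent to the inclusion of $\cQ(M)^H$ into the space of invariant holomorphic sections $s$ with $\|s\|_w<\infty$. This inclusion is injective, and it is bounded because $w\le1$.

Given such an $s$, take invariant cut-offs $\eta_k\to1$ with $|d\eta_k|\le1/k$. Let $u_k$ be the minimal solution of $\db u_k=s\,\db\eta_k$ for the weight $\tilde w+t_k$, with $t_k>0$. Then $u_k$ is square-integrable without the weight. As $\eta_k$ has compact support, we can take $t_k$ so small that $\|u_k\|_w\lesssim\|s\|_w/k$. Thus $\eta_ks-u_k\in\cQ(M)^H$ converges to $s$, and the range is dense.

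The polar factor of an injective operator with dense range is unitary. For $F=0$, combine this with the $G\times G$-equivariant unitary $\cQ(T^*G)\cong L^2(G)$ of \cite[Theorem 3.15]{BLS}.
\end{proof}

\section{Discussion and outlook}

The quantization of \cite{BLS} needs no boundary conditions on any K\"ahler quotient of a complete manifold. It commutes with reduction for compact manifolds, and for all the quotients of Theorem~\ref{C}. Two examples show that these statements cannot be strengthened in the obvious ways.

\emph{The polar factor is needed.} Let $G$ be trivial, and let the circle act on $F=\C^2$ with weights $(1,-1)$. Parametrizing $X$ by $z_1=z_2=t$, one finds that $\|\cR(z_1z_2)^k\|^2/\|(z_1z_2)^k\|^2$ is a constant times $4^{-k}\binom{2k}k$. This tends to zero, so $\cR$ is not onto. Theorem~\ref{C}(2) measures the defect in general. For compact manifolds, the failure of unitarity is studied in \cite{HK,Li,Ga}.

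\emph{Completeness does not imply \eqref{QR}.} Let the circle act with the same weights on the bidisc, with
\[
\phi=-\log(1-|z_1|^2)-\log(1-|z_2|^2).
\]
This manifold is complete and has bounded geometry. On one disc, an $L^2$ harmonic form of degree $0$ or $1$ corresponds to a holomorphic function $f$ for which $|f|^2(1-|z|^2)^{-1}$ is Lebesgue integrable. This forces $f=0$, so $\cQ(M)=0$. On the quotient the potential is $-2\log(1-|t|^2)$, and $\cQ(X)$ contains every even polynomial in $t$. So some condition at infinity is necessary. Here it is the first part of Lemma~\ref{weight} that fails, because $w$ decays exponentially.

We have not treated half-forms, and so we do not extend the exact unitarity of \cite{HL} to other actions. Nor do we treat symplectic manifolds without an invariant K\"ahler structure. For compact $M$, Theorem~\ref{B} shows that the index of $\ol D_+$ is the invariant Riemann--Roch number of $L$. It is natural to expect the same for the Spin$^\C$--Dirac operator of any compatible invariant almost complex structure, but our proof uses integrability throughout.

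\end{document}
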